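\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallskip{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\Ug}{U_q\mathfrak{sl}_N}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{D(\mathbb U)_q}
\newcommand{\aaa}{\mathsf a}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{\bf QUANTUM MATRIX BALL: HARMONIC FUNCTIONS AND THEIR BOUNDARY VALUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Shklyarov, Sinel'shchikov and Vaksman \cite{SSV} constructed the function algebras of the quantum matrix ball, their $U_q\mathfrak{su}_{nm}$-symmetry and the invariant integral. The present work solves the invariant Laplace equation on this ball in terms of boundary data. Classically this is done by the theorems of Karpelevich \cite{Ka}, of Furstenberg \cite{Fu}, and of Hua and Johnson--Kor\'anyi \cite{JK}. We prove a quantum counterpart of each. Let $L$ be the invariant Laplacian (section 2) and $\mathbb B$ the quantum Furstenberg boundary (section 5).

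\begin{enumerate}
\item For real $c$, the positive solutions of $Lf=cf$ correspond bijectively to the positive functionals on $C(\Sigma_c)\otimes C(\mathbb B)$, where $\Sigma_c$ is an explicit simplex, possibly empty (theorem \ref{martin}).
\item The Poisson integral is a complete order isomorphism of $L^\infty(\mathbb B)$ onto the space of bounded solutions of $Lf=0$ (theorem \ref{furst}).
\item For square matrices, a function satisfies the quantum Hua equations if and only if it is a Poisson integral over the quantum Shilov boundary (theorem \ref{hua}).
\end{enumerate}

The starting point is that $L$ generates a quantum Markov semigroup whose radial part describes $m$ non-colliding random walkers. The boundary values are limits along the paths of these walkers. Earlier work is discussed in section 9.

Throughout, $0<q<1$, $Q=q^2$, $N=m+n$, and the ground field is $\mathbb C$. Transposing the matrices if necessary, we assume $m\le n$. The notation $A\asymp B$ means that $A/B$ is bounded above and below by positive constants.

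The reader is expected to know the basics of compact quantum groups and of Markov chains. The standard facts we use are collected in the Appendix.

\section{The invariant Laplacian}

We first recall the objects of \cite{SSV}. The algebra $\mathbb C[{\rm Mat}_{mn}]_q$ has generators $z_s=z_a^\alpha$, where $s=(a,\alpha)$, $1\le a\le n$, $1\le\alpha\le m$. Put $\circ=(n,m)$ and $z=z_\circ$. The $z_s$ form an orthonormal basis of $W=U\otimes V$. Here $U$ and $V$ are the vector representations of $U_q\mathfrak{gl}_n$ and $U_q\mathfrak{gl}_m$, with bases $u_a$, $v^\alpha$ and highest weight vectors $u_1$, $v^1$.

Let $\Uk=U_q\mathfrak{gl}_n\otimes U_q\mathfrak{gl}_m$ carry its compact involution, and let $\K$ be the corresponding compact quantum group. All generators of $\Ug$ except $E_n$, $F_n$ act through $\Uk$; in particular $K_nz_a^\alpha=q^{\delta_{an}+\delta_{\alpha m}}z_a^\alpha$. The commutation relations of ${\rm Pol}({\rm Mat}_{mn})_q$ include
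\begin{equation}\label{ccr}
z^*z_s=K_n(z_s)\,z^*+(1-Q)\delta_{s\circ}.
\end{equation}

The Fock space $\HH=\mathbb C[{\rm Mat}_{mn}]_qf_0=\bigoplus_k\HH^k$, with $z_s^*f_0=0$, is a graded pre-Hilbert space and a unitary $\Uk$-module. Write $\overline\HH$ for its completion. The finite functions and the distributions are
$$\DD=\bigoplus_{i,j}\Hom(\HH^j,\HH^i),\qquad \DD'=\prod_{i,j}\Hom(\HH^j,\HH^i).$$
The algebra $\Ug$ acts on both, and the invariant integral pairs them invariantly and non-degenerately. An element $\zeta\in\Uk$ acts by $\zeta f=\sum\zeta_{(1)}fS(\zeta_{(2)})$. We give $\DD'$ the product topology. A distribution is a sesquilinear form on $\HH$, so one can speak of {\it positive} and of {\it bounded} distributions. The $\K$-invariant ones are called {\it radial}.

\begin{lemma}\label{EF}
For all $f\in\DD'$,
$$E_nf=-\frac{q^{1/2}}{1-Q}\bigl(zf-K_n(f)z\bigr),\qquad F_nf=-\frac{q^{5/2}}{1-Q}\bigl(fz^*-z^*K_n^{-1}(f)\bigr).$$
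\end{lemma}

\begin{proof}
Both sides of the first formula obey the rule $E(f_1f_2)=E(f_1)f_2+K_n(f_1)E(f_2)$. They agree on $z_s$, $z_s^*$, $f_0$, by the commutation relations and the formulas for the action in \cite[sections 2, 4, 5, 7]{SSV}. Hence they agree on $\DD$, and on $\DD'$ by continuity. The second formula follows by taking adjoints.
\end{proof}

Let $S\subset\DD'$ be a $\Ug$-submodule. Consider those $f\in S$ whose components of total degree $<i+j$ vanish, and let $S_{ij}\subset\Hom(\HH^j,\HH^i)$ be the $\K$-module formed by their $(i,j)$-components.

\begin{lemma}\label{low}
One has $z_s^*S_{ij}\subset S_{i-1,j}$ and $S_{ij}z_s\subset S_{i,j-1}$ for all $s$. If $S\ne0$ then $S_{00}\ne0$. The module $\DD$ is generated by $f_0$.
\end{lemma}

\begin{proof}
For $s=\circ$ the inclusions follow from lemma \ref{EF}. The vectors $w\in W$ with $S_{ij}w\subset S_{i,j-1}$ form a $\K$-submodule of the simple module $W$, so they exhaust $W$. The same argument applies to $z_s^*$. Starting from a non-zero $S_{ij}$ and lowering the degrees, we get $S_{00}\ne0$. The annihilator of $\Ug f_0$ is a submodule with $S_{00}=0$, so it is zero.
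\end{proof}

Let $R_s$ be the {\it right} multiplication $pf_0\mapsto pz_sf_0$ in $\HH$. Let $\{z^s\}\subset W^*$ be the dual basis. It is orthogonal for the invariant scalar product, which we normalize by $\|z^s\|^2=w_s=Q^{(a-n)+(\alpha-m)}$. By covariance of the multiplication, the maps
$$\theta:\HH\to\HH\otimes W,\quad v\mapsto\sum_sR_s^*v\otimes z_s,\qquad
\theta':\HH\to\HH\otimes W^*,\quad v\mapsto q^{-1}\sum_sR_sv\otimes z^s$$
are morphisms of $\K$-modules. Put $g=\frac12(\theta^*\theta+\theta'^*\theta')$ and define $L$ on $\DD'$ by
\begin{equation}\label{L}
Lf=\theta^*(f\otimes1)\theta+\theta'^*(f\otimes1)\theta'-gf-fg
=\sum_sR_sfR_s^*+Q^{-1}\sum_sw_sR_s^*fR_s-gf-fg.
\end{equation}

\begin{proposition}\label{inv}
The operator $L$ commutes with $\Ug$ and annihilates $\mathbb C[{\rm Mat}_{mn}]_q$.
\end{proposition}

\begin{proof}
It commutes with $\Uk$ because $\theta$, $\theta'$ are morphisms. Let $\Gamma$ be the action of $K_n$ in $\HH$, so that $K_n(f)=\Gamma f\Gamma^{-1}$ and $\Gamma R_\circ=QR_\circ\Gamma$. Left and right multiplications commute. By (\ref{ccr}), $[z^*,R_s]=(1-Q)\delta_{s\circ}\Gamma$, and so $[R_s^*,z]=(1-Q)\delta_{s\circ}\Gamma$. Since $w_\circ=1$, this gives
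\begin{equation}\label{gz}
[\theta^*\theta,z]=[\theta'^*\theta',z]=[g,z]=(1-Q)R_\circ\Gamma .
\end{equation}
Therefore
$$L(zf)-zL(f)=(1-Q)\bigl(Q^{-1}\Gamma fR_\circ-R_\circ\Gamma f\bigr),\qquad
L(f'z)-L(f')z=(1-Q)\bigl(f'R_\circ\Gamma-R_\circ f'\Gamma\bigr).$$
For $f'=\Gamma f\Gamma^{-1}$ the right hand sides coincide. By lemma \ref{EF}, $L$ commutes with $E_n$. Since $L(f^*)=(Lf)^*$, it commutes with $F_n$ too.

The invariant operator $\theta'^*\theta'-\theta^*\theta$ commutes with $z$ by (\ref{gz}), hence with every $z_s$. For a holomorphic polynomial $p$ we get $Lp=\frac12[\theta'^*\theta'-\theta^*\theta,p]=0$.
\end{proof}

The function $Lf_0$ is a combination of $f_0$ and the projection onto $\HH^1$, and the coefficient of the latter is non-zero. By lemma \ref{low}, every invariant operator which takes $f_0$ into the span of these two functions is a linear combination of $L$ and $1$. Thus $L$ is the only invariant operator of second order which annihilates the constants, up to a factor. We call it the {\it Laplacian}.

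\section{The radial part}

Let $\Lambda$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$, and $e_1,\dots,e_m$ the standard basis of $\mathbb Z^m$. The {\it gaps} of $\lambda$ are $\lambda^{(k)}=\lambda_k-\lambda_{k+1}$, $1\le k\le m$, with $\lambda_{m+1}=0$. Put
$$\epsilon(\lambda)=q^{\min_k\lambda^{(k)}},\qquad
G_\lambda=Q^{-\sum(i-1)\lambda_i}\prod_{x\in\lambda}\bigl(1-Q^{{\rm hook}(x)}\bigr).$$
Let $V_\lambda$, $V'_\lambda$ be the simple $U_q\mathfrak{gl}_n$- and $U_q\mathfrak{gl}_m$-modules of highest weight $\lambda$.

\begin{proposition}\label{fock}
One has $\HH=\bigoplus_{\lambda\in\Lambda}\HH_\lambda$ with $\HH_\lambda\simeq V_\lambda\otimes V'_\lambda$. The multiplication maps $\HH_\lambda\otimes W$ into $\bigoplus_i\HH_{\lambda+e_i}$, and its $i$-th component is $(G_{\lambda+e_i}/G_\lambda)^{1/2}$ times a coisometry. There are unit highest weight vectors $\xi_\lambda\in\HH_\lambda$ with $\langle\xi_{\lambda+e_i},R_{(i,i)}\xi_\lambda\rangle\ge0$ for all $\lambda$, $i$.
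\end{proposition}

\begin{proof}
Let the generators of the Hecke algebra of $S_k$ act on neighbouring factors of $U^{\otimes k}$ by
$$u_a\otimes u_a\mapsto q\,u_a\otimes u_a,\qquad u_a\otimes u_b\mapsto u_b\otimes u_a+(q-q^{-1})u_a\otimes u_b,\qquad u_b\otimes u_a\mapsto u_a\otimes u_b\quad(a<b),$$
and likewise on $V^{\otimes k}$. Let $\{\sigma_w\}$ be the standard basis of this algebra. The relations between $z_s^*$ and $z_t$ in \cite[section 4]{SSV} are Wick relations whose coefficient operator is $\sigma\otimes\sigma$, with $\sigma$ the generator for $k=2$. By the usual induction \cite{JSW}, the Gram operator of the monomials of degree $k$ is $(1-Q)^k\sum_w\sigma_w\otimes\sigma_w$ on $W^{\otimes k}=U^{\otimes k}\otimes V^{\otimes k}$.

Write $U^{\otimes k}=\bigoplus V_\lambda\otimes S_\lambda$ and $V^{\otimes k}=\bigoplus V'_\lambda\otimes S_\lambda$, with real Euclidean Hecke modules $S_\lambda$. By (A2), $\HH^k$ is isometric to $\bigoplus_{|\lambda|=k}V_\lambda\otimes V'_\lambda$, and the product map $W^{\otimes k}\to\HH^k$ becomes
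\begin{equation}\label{prod}
(v\otimes s)\otimes(v'\otimes s')\mapsto G_\lambda^{1/2}(s,s')\,v\otimes v' .
\end{equation}
It vanishes on pairs of different partitions.

Choose real isometric embeddings $S_\lambda\subset S_{\lambda+e_i}$. They determine isometries $j_i:V_{\lambda+e_i}\to V_\lambda\otimes U$ and $j_i':V'_{\lambda+e_i}\to V'_\lambda\otimes V$. By (\ref{prod}), the multiplication on $\HH_\lambda\otimes W$ is $\sum_i(G_{\lambda+e_i}/G_\lambda)^{1/2}j_i^*\otimes j_i'^*$.

The embedding $V\subset U$, $v^\alpha\mapsto u_\alpha$, is compatible with the Hecke algebras. So $V'_\lambda\subset V_\lambda$ contains the highest weight line, and $j'_i$ is the restriction of $j_i$. Take a real unit vector $v_\lambda$ on this line and put $\xi_\lambda=v_\lambda\otimes v_\lambda$. The matrix element in question is a positive multiple of the square of the real number $\langle j_iv_{\lambda+e_i},v_\lambda\otimes u_i\rangle$.
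\end{proof}

Let $\Pi_\lambda$ be the projection onto $\HH_\lambda$. The radial distributions are the functions on $\Lambda$. Let $\theta_i:\HH_\lambda\to\HH_{\lambda-e_i}\otimes W$ and $\theta'_i:\HH_\lambda\to\HH_{\lambda+e_i}\otimes W^*$ be the components of $\theta$, $\theta'$. Then $\theta_i^*\theta_i=d_i(\lambda)$ and $\theta_i'^*\theta_i'=b_i(\lambda)$ are scalars. They vanish if $\lambda\mp e_i\notin\Lambda$. For radial $f$,
\begin{equation}\label{rad}
(Lf)(\lambda)=\sum_id_i(\lambda)\bigl(f(\lambda-e_i)-f(\lambda)\bigr)+\sum_ib_i(\lambda)\bigl(f(\lambda+e_i)-f(\lambda)\bigr).
\end{equation}

Introduce the coordinates $l_i=\lambda_i+m-i$. They identify $\Lambda$ with the chamber $l_1>\dots>l_m\ge0$, and $\lambda=0$ with $l^0=(m-1,\dots,0)$. Put
$$\aaa=q^{n-m+1},\qquad x_j^0=q^{2j-N-1},\qquad y^0_j=x_j^0+1/x_j^0,\qquad u^0(l)=\det\bigl((x_j^0)^{l_i}\bigr)_{i,j=1}^m .$$
Define an operator on functions of $l\in\mathbb Z_+$ by
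$$(Jv)(l)=(1-\aaa^2Q^l)\,v(l+1)+2\aaa Q^l\,v(l)+(1-Q^l)\,v(l-1).$$
Let $J_i$ be $J$ acting in the variable $l_i$, and $\mathcal A=\sum_iJ_i$. Functions on the chamber are regarded as antisymmetric functions on $\mathbb Z_+^m$.

\begin{proposition}\label{fermi}
For every function $u$ on the chamber,
$$L(u/u^0)=q^{1-N}\Bigl(\mathcal Au-\sum_jy_j^0\,u\Bigr)\Big/u^0 .$$
The non-zero rates $d_i(\lambda)$, $b_i(\lambda)$ are $\asymp1$, and $d_i=Q^{1-i}+O(\epsilon)$, $b_i=Q^{i-N}+O(\epsilon)$.
\end{proposition}

\begin{proof}
The sum $\sum_sw_s(\cdot)_{ss}$ is $q^{2-N}$ times the partial quantum trace over $W$. So proposition \ref{fock} gives
$$d_i(\lambda)=\frac{G_\lambda}{G_{\lambda-e_i}},\qquad b_i(\lambda)=q^{-N}\,\frac{G_{\lambda+e_i}}{G_\lambda}\,\frac{\dim_q\HH_{\lambda+e_i}}{\dim_q\HH_\lambda}.$$
One has $u^0(l)=q^{(1-N)\sum l_i}\prod_{i<j}(Q^{l_j}-Q^{l_i})>0$. Substituting the formulas (A2), we get
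$$d_i=q^{1-N}(1-Q^{l_i})\frac{u^0(l-e_i)}{u^0(l)},\qquad b_i=q^{1-N}(1-\aaa^2Q^{l_i})\frac{u^0(l+e_i)}{u^0(l)} .$$
This proves the estimates. It also shows that the two sides of the asserted identity have the same off-diagonal terms.

It remains to check that both sides vanish for $u=u^0$. One has $J(t^l)=(t+t^{-1})t^l-t^{-1}(1-\aaa t)^2(Qt)^l$. Since $x^0_{j+1}=Qx_j^0$ and $\aaa x^0_m=1$, the operator $J$ is triangular on the span of the functions $(x_j^0)^l$, with eigenvalues $y_j^0$. Hence $\mathcal Au^0=\sum_jy_j^0\,u^0$.
\end{proof}

In particular $\theta$, $\theta'$ are bounded. So (\ref{L}) has the Lindblad form, and $e^{tL}$ is a semigroup of normal unital completely positive maps of $B(\overline\HH)$ \cite{Li}.

\section{The radial process}

Let $v_y$ be the solution of $Jv=yv$ with $v(0)=1$. Then $v_y(l)$ is a polynomial in $y$ of degree $l$. Put
$$u_y(l)=\frac{\det(v_{y_j}(l_i))}{\det(v_{y_j}(l_i^0))},\qquad h_y=\frac{u_y\,u^0(l^0)}{u^0},\qquad c(y)=q^{1-N}\sum_j(y_j-y_j^0).$$
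The function $u_y(l)$ is a symmetric polynomial in $y=(y_1,\dots,y_m)$. One has $Lh_y=c(y)h_y$, $h_y(0)=1$ and $h_{y^0}=1$. Let
$$\Sigma_c=\{y:\ y_1\ge\dots\ge y_m\ge2,\ \ c(y)=c\}.$$
For such $y$ write $y_j=x_j+1/x_j$ with $x_j\ge1$. Call $y$ {\it regular} if $y_1>\dots>y_m>2$.

The coefficients of $\mathcal A$ which connect neighbouring points of the chamber are at least $1-Q$. So a non-zero solution $h\ge0$ of $Lh=ch$ is strictly positive and satisfies the {\it Harnack inequality} $h(\lambda\pm e_i)\asymp h(\lambda)$. If $h(0)=1$, let $\mathbf P_h$ be the law of the Markov chain $X_t$ on $\Lambda$ which starts at $0$ and has the generator
$$L_hf=h^{-1}(L-c)(hf).$$
Its non-zero rates are $\asymp1$. Up to time $t$, $\mathbf P_h$ has the density $e^{-ct}h(X_t)$ with respect to $\mathbf P_1$. Expectations are denoted by $\mathbf E$, and by $\mathbf E_\lambda$ when the chain starts at $\lambda$.

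We need a perturbation of $J$. Fix distinct $\aaa',\aaa''\in(0,1)$ with $\aaa'\aaa''=\aaa^2$, and put $\varkappa=\aaa'+\aaa''-2\aaa>0$. Let $v'_y$, $u'_y$ be defined as above for the operator $J+\varkappa Q^l$. The recurrence reads
$$(1-\aaa^2Q^l)\bigl(v'(l+1)-v'(l)\bigr)=(1-Q^l)\bigl(v'(l)-v'(l-1)\bigr)+\bigl(y-2+(1-\aaa')(1-\aaa'')Q^l\bigr)v'(l),$$
so $v'_y>0$ for $y\ge2$. With $y=x+1/x$, it also gives the generating function of the Al-Salam--Chihara polynomials,
$$\sum_l\frac{(\aaa^2;Q)_l}{(Q;Q)_l}\,v_y'(l)\,t^l=\frac{(\aaa't;Q)_\infty(\aaa''t;Q)_\infty}{(xt;Q)_\infty(t/x;Q)_\infty}.$$
The simple pole at $t=1/x$ shows that for $x>1$
\begin{equation}\label{asy}
v'_y(l)\sim x^l\,\frac{(\aaa'/x;Q)_\infty(\aaa''/x;Q)_\infty}{(\aaa^2;Q)_\infty(x^{-2};Q)_\infty},\qquad l\to\infty .
\end{equation}
The same statements hold for $v_y$, with $\aaa'=\aaa''=\aaa$.

\begin{lemma}\label{reg}
One has $u_y>0$ for all $y\in\Sigma_c$, and $\mathbf E\int_0^\infty Q^{X_t^{(m)}}dt<\infty$ under $\mathbf P_{h_y}$.
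\end{lemma}

\begin{proof}
First let $y$ be regular. Run $m$ independent walkers on $\mathbb Z_+$, the $j$-th with the generator $q^{1-N}v_{y_j}^{-1}(J-y_j)v_{y_j}$. By (\ref{asy}) their speeds $q^{1-N}(x_j-1/x_j)$ are positive and strictly decreasing in $j$. The function
$$\det(v_{y_j}(l_i))\Big/\prod_jv_{y_j}(l_j)$$
is harmonic for this system and vanishes at collisions. By (\ref{asy}) it is bounded on the chamber and tends to $1$ as all gaps tend to infinity. By optional stopping, it is the probability that the walkers never collide. So $u_y>0$, and $\mathbf P_{h_y}$ is the law of the walkers conditioned not to collide. In particular all gaps of $X_t$ tend to infinity. The same argument gives $u'_y>0$.

The function $r=u'_y/u_y$ satisfies $L_{h_y}r=-q^{1-N}\varkappa\sum_iQ^{l_i}\,r$, so $r(X_t)$ is a positive supermartingale. The determinants in the denominators of $u_y$ and $u_y'$ are equal, since the leading coefficients of $v_y(l)$ and $v_y'(l)$ agree. By (\ref{asy}), $r(X_t)$ tends to
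$$r_\infty=\prod_j\frac{(\aaa'/x_j;Q)_\infty(\aaa''/x_j;Q)_\infty}{(\aaa/x_j;Q)_\infty^2}\ \ge\ (\aaa';Q)_\infty^m(\aaa'';Q)_\infty^m>0 .$$
Hence $r\ge r_\infty$ everywhere. Dynkin's formula now gives
$$q^{1-N}\varkappa\,r_\infty\,\mathbf E\int_0^\infty Q^{X^{(m)}_t}dt\le r(l^0)=1 .$$
This bound is uniform over all regular $y$.

Any other $y$ is a limit of regular ones. So $u_y\ge0$, and $u_y>0$ by the Harnack inequality. The probabilities $\mathbf P_{h_y}(X_t=\lambda)$ are continuous in $y$, so the bound persists by Fatou's lemma.
\end{proof}

\begin{proposition}\label{radial}
The radial solutions $h\ge0$ of $Lh=ch$ are exactly the functions $h=\int_{\Sigma_c}h_y\,d\mu(y)$, with $\mu$ a finite positive measure. The measure is determined by $h$.
\end{proposition}

\begin{proof}
We work with $u=hu^0/u^0(l^0)$. By the Harnack inequality, the solutions $u\ge0$ with $u(l^0)=1$ form a compact convex set. Let $u$ be an extreme point.

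For small $t>0$ the tridiagonal matrix $1+tJ$ is non-negative and diagonally dominant, so all its minors are non-negative. These minors are the matrix elements of $T(t)=\prod_i(1+tJ_i)$ on the chamber. Thus $T(t)u$ is a non-negative solution of the same equation, and it is at most a multiple of $u$. By extremality it is proportional to $u$. So $T(t)u=\prod_j(1+ty_j)\,u$ for some $y\in\mathbb C^m$ and all $t$.

Substituting $J$ for $y$ in the polynomial $v_y(l)$ gives an operator which takes a function $f$ to one whose value at $0$ is $f(l)$. Antisymmetrizing, we see that substituting $J_1,\dots,J_m$ in the symmetric polynomial $u_y(l)$ gives an operator which takes $u$ to a function whose value at $l^0$ is $u(l)$. Therefore $u=u_y$.

Next we show that the $y_j$ are real and $\ge2$. Along some sequence with all gaps tending to infinity, $u(l+\delta)/u(l)$ converges to a positive function of $\delta\in\mathbb Z^m$. The limit is an eigenfunction of $\prod_i(1+t(S_i+S_i^{-1}))$, with $S_i$ the shifts, and has the eigenvalue $\prod_j(1+ty_j)$. The normalized positive functions with this property form a compact convex set. Each of its extreme points dominates multiples of its own shifts, so it is an exponential $x^\delta$ with all $x_j>0$. Hence $y_j=x_j+1/x_j$ after reordering.

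Choquet's theorem now provides $\mu$. Applying symmetric polynomials in the $J_i$ to $u$ and evaluating at $l^0$ gives all symmetric moments of $\mu$. They determine $\mu$, because $\Sigma_c$ is compact. The converse statement is lemma \ref{reg}.
\end{proof}

We shall repeatedly use the following remark. Suppose all gaps of $X_t$ tend to infinity, and let $\Phi$ be a function on $\Lambda$ with values in a normed space.
\begin{equation}\label{nb}
\mbox{If $\Phi(X_t)$ converges a.s., then $\Phi(X_t+\delta)$ has the same limit for each $\delta\in\mathbb Z^m$.}
\end{equation}
Indeed, from a point with large gaps the chain moves by $\delta$ in unit time with probability bounded below, and the conditional Borel--Cantelli lemma applies.

\begin{proposition}\label{paths}
Let $h=\int_{\Sigma_c}h_y\,d\mu(y)$ and $h(0)=1$. The following holds $\mathbf P_h$-almost surely.

i) $\int_0^\infty\epsilon(X_t)\,dt<\infty$, and all gaps of $X_t$ tend to infinity.

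ii) There is a shift invariant random point $Y=(x_j+1/x_j)_j\in\Sigma_c$ with law $\mu$ such that
$$h(X_t+\delta)/h(X_t)\to(x/x^0)^\delta=\prod_j(x_j/x_j^0)^{\delta_j}.$$

iii) Every bounded shift invariant random variable is a function of $Y$.

iv) Let $\Phi_y(\lambda)$ be bounded and measurable in $(y,\lambda)$, and let $\Phi_y(X_t)\to\Phi^\infty_y$ a.s.\ under each $\mathbf P_{h_y}$. Then
$$h(X_t)^{-1}\int\Phi_y(X_t)h_y(X_t)\,d\mu(y)\to\Phi_Y^\infty .$$
\end{proposition}

\begin{proof}
First let $h=h_y$ and $u=u_y$. Put $\varpi_k=e_1+\dots+e_k$ and $\Phi_k(l)=u(l+\varpi_k)/u(l)\asymp1$. Compare the equations for $u$ at $l$ and at $l+\varpi_k$. Their coefficients differ by $O(Q^{l_m})$. If $k<m$ and $\lambda^{(k)}=0$, the second equation also contains two more positive terms, for the moves $-e_k$ and $+e_{k+1}$. Hence
$$L_h\Phi_k=-\psi_k\,\mathbf 1_{\{\lambda^{(k)}=0\}}+O(Q^{\lambda_m}),$$
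with $\psi_k\asymp1$ for $k<m$ and $\psi_m=0$.

By Dynkin's formula and lemma \ref{reg}, the expected time spent in $\{\lambda^{(k)}=0\}$ is finite for every $k$. This set can be reached from $\{\lambda^{(k)}\le r\}$ in at most $r$ steps, and the rates are $\asymp1$. So all gaps of $X_t$ tend to infinity.

It also follows that $\int_0^\infty|L_h\Phi_k|(X_t)\,dt$ has finite expectation, so each $\Phi_k(X_t)$ converges. By (\ref{nb}), $u(X_t+\delta)/u(X_t)\to\tilde x^\delta$ for some random $\tilde x\in\mathbb R_{>0}^m$. The rates of the moves $\pm e_i$ then tend to $q^{1-N}\tilde x_i^{\pm1}$, and
\begin{equation}\label{speed}
X_t/t\to q^{1-N}(\tilde x_i-1/\tilde x_i)_i .
\end{equation}
Since $X_t$ is a partition, $\tilde x_1\ge\dots\ge\tilde x_m\ge1$. Passing to the limit in the eigenvalue equation for the operators $T(\cdot)$ of proposition \ref{radial} gives $\tilde x=x$. As $u^0(X_t+\delta)/u^0(X_t)\to(x^0)^\delta$, this proves ii) for $h_y$.

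Let $\vartheta\in[q,1)$ and $Z_t=\vartheta^{X_t^{(k)}}$. Then $L_h\vartheta^{\lambda^{(k)}}=\chi(\lambda)\vartheta^{\lambda^{(k)}}$, where $\chi(X_t)$ tends to $A(\vartheta-1)+B(\vartheta^{-1}-1)$ with constants $A,B>0$. Choose $\vartheta$ so that this limit is non-zero. The martingale $Z_t-\int_0^t\chi(X_s)Z_s\,ds$ has predictable quadratic variation $O(\int_0^tZ_s\,ds)$. If $\int_0^\infty Z_s\,ds=\infty$, the strong law (A4) shows that $Z_t/\int_0^tZ_s\,ds$ has a non-zero limit. This is impossible, since $Z_t\le1$. So i) holds for $h_y$.

In general $\mathbf P_h=\int\mathbf P_{h_y}d\mu(y)$, so i) holds. By (\ref{speed}), $y$ is a shift invariant function $Y$ of the path. Its conditional law given the path up to time $t$ is $h_y(X_t)\,d\mu(y)/h(X_t)$. So iv) is Hunt's lemma (A4), and ii) is the case $\Phi_y(\lambda)=h_y(\lambda+\delta)/h_y(\lambda)$ of iv).

A shift invariant variable with values in $[0,1]$ is the limit of $h'(X_t)/h(X_t)$ for some solution $0\le h'\le h$. By the uniqueness in proposition \ref{radial}, $h'=\int\phi(y)h_y\,d\mu$ with $0\le\phi\le1$. By iv) the variable equals $\phi(Y)$.
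\end{proof}

\section{The quantum Furstenberg boundary}

Let $\eta_\lambda\in\HH_\lambda$ be the unit lowest weight vector obtained from $\xi_\lambda$ as in (A1). All the $\eta_\lambda$ are fixed by the quantum subgroup $\mathbb M=U(n-m)_q\times\mathbb T^m$ of $\K$. Here $U(n-m)_q$ acts on $u_1,\dots,u_{n-m}$, and $t\in\mathbb T^m$ multiplies $u_{n+1-i}$ by $t_i$ and $v^{m+1-i}$ by $t_i^{-1}$.

Let $\B\subset\mathbb C[\K]_q$ be the $*$-algebra of functions invariant under left shifts by $\mathbb M$. The group $\K$ acts on $\B$ by right shifts, with finite multiplicities, and the only invariants are the constants. We call $\mathbb B=\mathbb M\backslash\K$ the {\it quantum Furstenberg boundary}. The norm closure and the weak closure of $\B$ are denoted by $C(\mathbb B)$ and $L^\infty(\mathbb B)$. For $q=1$, $\mathbb B$ is the Furstenberg boundary of $SU_{nm}$.

For a $\K$-finite distribution $f$ define its {\it symbols}, as functionals of $\zeta\in\Uk$, by
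$$\beta_{\mu\lambda}(f)(\zeta)=\langle\eta_\mu,(\zeta f)\eta_\lambda\rangle,\qquad \beta_\lambda(f)=\sum_\mu\beta_{\mu\lambda}(f).$$
They belong to $\B$. Let $\beta^+_{\mu\lambda},\beta^+_\lambda$ be the elements of $\mathbb C[\K]_q$ defined in the same way by the vectors $\xi_\lambda$. The maps $\beta_{\mu\lambda}$, $\beta^+_{\mu\lambda}$ are equivariant, and $\beta_{\mu\lambda}(f^*)=\beta_{\lambda\mu}(f)^*$.

The algebra $\B$ is graded by $\mathbb Z^m$, according to the weight under left shifts, and $\beta_{\lambda+\delta,\lambda}(f)$ has degree $\delta$. If $\mathcal U$ is the unitary corepresentation of $\K$ in $\HH$, then $\beta_{\mu\lambda}(f)$ is the $(\eta_\mu,\eta_\lambda)$ matrix element of $\mathcal U(f\otimes1)\mathcal U^*$. Hence $\|\beta_{\mu\lambda}(f)\|\le\|\Pi_\mu f\Pi_\lambda\|$, and
\begin{equation}\label{pos}
f\ge0\quad\Longrightarrow\quad\sum_{\lambda,\mu\in A}\beta_{\mu\lambda}(f)\ge0\quad\mbox{for every finite }A\subset\Lambda .
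\end{equation}

Fix a finite set $F$ of $\K$-types; all implied constants may depend on it. We say that $f$ is {\it of type} $F$ if it has no other isotypic components. Let $\B_F\subset\B$ be the finite dimensional subspace of elements of type $F$. If $f$ is of type $F$, then $\Pi_\mu f\Pi_\lambda=0$ unless $\mu-\lambda$ lies in a fixed finite set of weights. Put $|f|_\lambda=\max\|f\Pi_\kappa\|$, where $\kappa$ runs over a large ball of fixed radius around $\lambda$.

\begin{proposition}\label{symb}
For $f$ of type $F$ one has $\|\beta_\lambda(f)\|\asymp\|f\Pi_\lambda\|$. If all gaps of $\lambda$ are large enough, every element of $\B_F$ is of the form $\beta_\lambda(f)$. There is an injective linear map $\Theta$ on $\B_F$, independent of $\lambda$, with $\beta^+_\lambda=\Theta\beta_\lambda$.
\end{proposition}

\begin{proof}
By (A1), $\beta_{\mu\lambda}$ and $\beta^+_{\mu\lambda}$ are injective on $\Hom(\HH_\lambda,\HH_\mu)$. Also by (A1), the image of $\beta_\lambda$ is all of $\B_F$ when the gaps are large.

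Let $\iota_{\lambda\nu}:\HH_{\lambda+\nu}\to\HH_\lambda\otimes\HH_\nu$ be the isometric morphism with $\xi_{\lambda+\nu}\mapsto\xi_\lambda\otimes\xi_\nu$. It takes $\eta_{\lambda+\nu}$ to $\eta_\lambda\otimes\eta_\nu$. So the map
$$\Hom(\HH_\lambda,\HH_\mu)\to\Hom(\HH_{\lambda+\nu},\HH_{\mu+\nu}),\qquad f\mapsto\iota_{\mu\nu}^*(f\otimes1)\iota_{\lambda\nu},$$
is an equivariant contraction which preserves both symbols. This gives $\Theta$.

Let $I_\lambda\subset\B_F$ be the image of $\beta_{\lambda+\delta,\lambda}$ for a fixed $\delta$. The same map shows that $I_\lambda\subset I_{\lambda+\nu}$, and that the norm of the inverse symbol map on $I_\lambda$ does not increase when $\lambda$ is replaced by $\lambda+\nu$. The gaps identify $\Lambda$ with $\mathbb Z_+^m$. By Dickson's lemma each set $\{\lambda:\dim I_\lambda\ge d\}$ has finitely many minimal elements. Thus there is a finite set of partitions $\lambda'$ such that every $\lambda$ is of the form $\lambda'+\nu$ with $I_\lambda=I_{\lambda'}$. So the inverse symbol maps are uniformly bounded.
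\end{proof}

\begin{lemma}\label{extr}
Let $\tau$ be a finite dimensional unitary $\K$-module. Every highest weight vector $v\in\HH_\lambda\otimes\tau$ is at distance $O(\epsilon(\lambda)\|v\|)$ from $\xi_\lambda\otimes\tau$. Every lowest weight vector $v\in\tau\otimes\HH_\lambda$ is at distance $O(\epsilon(\lambda)\|v\|)$ from $\tau\otimes\eta_\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is simple. We write $\lambda$ also for the highest weight of $\HH_\lambda$. Call a simple root of $\mathfrak k$ {\it idle} if it is orthogonal to all such weights.

Let $\mathcal Y$ be the space of highest weight vectors of weight $\lambda+\delta$. Let $\mathcal X$ be the space of vectors $\xi_\lambda\otimes w$, where $w$ has weight $\delta$ and is annihilated by $E_j$ for all idle $j$. The orthogonal projection onto $\xi_\lambda\otimes\tau$ embeds $\mathcal Y$ into $\mathcal X$, so $\dim\mathcal Y\le\dim\mathcal X$.

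Decompose $x\in\mathcal X$ as $\sum_{\nu\ge0}x_\nu$, with $x_\nu$ in the isotypic component of highest weight $\lambda+\delta+\nu$. Then $x_0\in\mathcal Y$. If $\nu\ne0$ is a sum of idle roots, then $x_\nu=0$, because $x$ is annihilated by the corresponding $E_j$. For all other $\nu\ne0$ one has $(\lambda,\nu)\ge\min_k\lambda^{(k)}$.

By (A1), the R-matrix acts on $x$ by the scalar $q^{-(\lambda,\delta)}$. Computing $\langle x,R^*Rx\rangle$ in two ways gives
$$q^{-2(\lambda,\delta)}\|x\|^2=\sum_\nu q^{-2(\lambda,\delta+\nu)+O(1)}\|x_\nu\|^2 .$$
Hence $\|x-x_0\|=O(\epsilon(\lambda)\|x\|)$. For small $\epsilon(\lambda)$ the map $x\mapsto x_0$ is therefore injective, and so it is onto $\mathcal Y$. This proves the first statement. The second is proved in the same way, since $R$ also acts by a scalar on $w\otimes\eta_\lambda$.
\end{proof}

\begin{proposition}\label{est}
For $f$, $f'$ of type $F$,
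\begin{align}
\beta_\lambda(ff')&=\sum_\kappa\beta_\kappa(f)\,\beta_{\kappa\lambda}(f')+O\bigl(\epsilon(\lambda)|f|_\lambda|f'|_\lambda\bigr),\label{mult}\\
\beta_\lambda(Lf)&=\bigl(L\beta_\bullet(f)\bigr)(\lambda)+O\bigl(\epsilon(\lambda)|f|_\lambda\bigr).\label{lap}
\end{align}
On the right of (\ref{lap}), $L$ is the operator (\ref{rad}) applied to the $\B_F$-valued function $\lambda\mapsto\beta_\lambda(f)$.
\end{proposition}

\begin{proof}
All terms lie in a fixed finite dimensional space, so it suffices to estimate their values at finitely many $\zeta\in\Uk$. By proposition \ref{symb}, $|\zeta f|_\lambda=O(|f|_\lambda)$. By equivariance we may thus take $\zeta=1$. We may also assume that $\epsilon(\lambda)$ is small, since otherwise there is nothing to prove.

By proposition \ref{symb}, the blocks $\Pi_\mu f\Pi_\kappa$ are values of a uniformly bounded morphism $\tau\otimes\HH_\kappa\to\HH_\mu$, where $\tau\subset\B_F$. Its adjoint takes $\eta_\mu$ to a lowest weight vector. By lemma \ref{extr}, $\Pi_\kappa f^*\eta_\mu$ differs from a multiple of $\eta_\kappa$ by $O(\epsilon(\lambda)|f|_\lambda)$. Substitution into $\langle\eta_\mu,ff'\eta_\lambda\rangle$ gives (\ref{mult}).

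The vectors $\theta_i\xi_\lambda$ and $\theta'_i\xi_\lambda$ are highest weight vectors. By lemma \ref{extr} and the sign condition of proposition \ref{fock},
$$\theta_i\xi_\lambda=d_i(\lambda)^{1/2}\,\xi_{\lambda-e_i}\otimes z_{(i,i)}+O(\epsilon),\qquad
\theta'_i\xi_\lambda=b_i(\lambda)^{1/2}\,\xi_{\lambda+e_i}\otimes\frac{z^{(i,i)}}{\|z^{(i,i)}\|}+O(\epsilon).$$
For $\mu$ at bounded distance from $\lambda$, the rates at $\mu$ and $\lambda$ differ by $O(\epsilon(\lambda))$, by proposition \ref{fermi}. Moreover $2g=\sum_i(d_i+b_i)$. So (\ref{L}) gives
\begin{align*}
\langle\xi_\mu,(Lf)\xi_\lambda\rangle={}&\sum_id_i(\lambda)\bigl(\langle\xi_{\mu-e_i},f\xi_{\lambda-e_i}\rangle-\langle\xi_\mu,f\xi_\lambda\rangle\bigr)\\
&+\sum_ib_i(\lambda)\bigl(\langle\xi_{\mu+e_i},f\xi_{\lambda+e_i}\rangle-\langle\xi_\mu,f\xi_\lambda\rangle\bigr)+O(\epsilon(\lambda)|f|_\lambda).
\end{align*}
This is (\ref{lap}) for $\beta^+$. Applying $\Theta^{-1}$ gives it for $\beta$.
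\end{proof}

\section{The Poisson transform}

Fix $h=\int_{\Sigma_c}h_y\,d\mu(y)$ with $h(0)=1$. Almost sure statements refer to $\mathbf P_h$. Extend $L_h$ to $B(\overline\HH)$ by
$$L_hf=h^{-1/2}(L-c)(h^{1/2}fh^{1/2})\,h^{-1/2}.$$
This is (\ref{L}) with $\theta$ replaced by $(h^{1/2}\otimes1)\theta h^{-1/2}$, likewise for $\theta'$, and with $g$ replaced by $g+c/2$. These operators are bounded by the Harnack inequality, and $L_h1=0$. So $T_t=e^{tL_h}$ is a semigroup of normal unital completely positive $\K$-equivariant maps. On radial functions it is the semigroup of $X_t$.

Let $f\in B(\overline\HH)$ be $\K$-finite. If $\beta_{X_t}(f)$ converges almost surely, its limit $b(f)$ is called the {\it boundary value} of $f$. By proposition \ref{paths} iii), $b(f)$ is a function of $Y$. Thus $b(f)$ belongs to the algebraic tensor product $L^\infty(\mu)\otimes\B$.

\begin{lemma}\label{bv}
The operators with a boundary value form a $*$-algebra, and $b$ is an equivariant $*$-homomorphism. If $f\ge0$ then $b(f)\ge0$. If $b(f)=0$ then $T_tf\to0$ weakly as $t\to\infty$.
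\end{lemma}

\begin{proof}
The first statement follows from (\ref{mult}), (\ref{nb}) and proposition \ref{paths} i). For the second, apply (\ref{pos}) to $A=X_t+\{0,\dots,k\}^m$, let $t\to\infty$, divide by $(k+1)^m$, and let $k\to\infty$.

Let $f$ be of type $F$, and put $\rho(\lambda)=|f|_\lambda$. Since $f$ is a band matrix, the Cauchy--Schwarz inequality gives
$$\begin{pmatrix}C\rho&f\\ f^*&C\rho\end{pmatrix}\ge0$$
for a constant $C$ depending only on $F$. By complete positivity,
\begin{equation}\label{dom}
\|\Pi_\mu(T_tf)\Pi_\lambda\|\le C\,(T_t\rho)(\mu)^{1/2}\,(T_t\rho)(\lambda)^{1/2}.
\end{equation}
If $b(f)=0$, then $\rho(X_t)\to0$ by proposition \ref{symb} and (\ref{nb}). The chain is irreducible, so this holds for every starting point. Hence $(T_t\rho)(\lambda)=\mathbf E_\lambda\,\rho(X_t)\to0$.
\end{proof}

Let $\EE_h$ be the space of $\K$-finite solutions of $Lf=cf$ with $\|f\Pi_\lambda\|=O(h(\lambda))$. Equivalently, $\hat f=h^{-1/2}fh^{-1/2}$ is $\K$-finite, bounded, and fixed by $T_t$. The next statement is an analogue of the Fatou theorem.

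\begin{proposition}\label{fatou}
For $f\in\EE_h$ the boundary value $b(\hat f)$ exists, and it determines $f$.
\end{proposition}

\begin{proof}
The function $\gamma(\lambda)=\beta_\lambda(f)/h(\lambda)$ is bounded. By (\ref{lap}), $L_h\gamma=O(\epsilon)$. The martingale $\gamma(X_t)-\int_0^t(L_h\gamma)(X_s)\,ds$ is bounded if it is stopped when $\int_0^t\epsilon(X_s)\,ds$ reaches a given level. By proposition \ref{paths} i), $\gamma(X_t)$ therefore converges almost surely.

The component of degree $\delta$ of $\beta_\lambda(\hat f)$ is that of $\gamma(\lambda)$ multiplied by $(h(\lambda)/h(\lambda+\delta))^{1/2}$. This factor converges along the paths, by proposition \ref{paths} ii). So $b(\hat f)$ exists. If it is zero, then $\hat f=T_t\hat f\to0$ by lemma \ref{bv}.
\end{proof}

\begin{proposition}\label{poisson}
Let $y\in\Sigma_c$ and $h=h_y$. For every $\varphi\in\B$ there is a unique $\PP_y\varphi\in\EE_{h}$ with $b(\widehat{\PP_y\varphi})=\varphi$. The map $\PP_y$ is equivariant and completely positive, and $\PP_y1=h_y$. Moreover,
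\begin{equation}\label{lim}
\widehat{\PP_y\varphi}=\lim_{t\to\infty}T_tf\qquad\mbox{whenever }b(f)=\varphi .
\end{equation}
\end{proposition}

\begin{proof}
Put $w(\lambda)=\mathbf E_\lambda\exp\bigl(-\int_0^\infty\epsilon(X_t)\,dt\bigr)$. By proposition \ref{paths} i), $0<w\le1$ and $w(X_t)\to1$. The Feynman--Kac formula gives $L_hw=\epsilon w$. So $w$ satisfies a Harnack inequality, and
\begin{equation}\label{green}
\int_0^\infty T_t(\epsilon w)\,dt=1-w .
\end{equation}

Let $\varphi=\sum_\delta\varphi_\delta\in\B_F$ be decomposed according to the degree, and put $\varphi^\flat=\sum_\delta(x/x^0)^{\delta/2}\varphi_\delta$. By proposition \ref{symb}, there is $f_1$ of type $F$ such that
$$\beta_\lambda(f_1)=h(\lambda)w(\lambda)\,\varphi^\flat$$
when all gaps of $\lambda$ are large, and $f_1\Pi_\lambda=0$ otherwise. Then $\hat f_1$ is bounded, and $b(\hat f_1)=\varphi$ by proposition \ref{paths} ii).

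Since $(L-c)(hw)=\epsilon hw$, the estimate (\ref{lap}) gives $|L_h\hat f_1|_\lambda=O(\epsilon(\lambda)w(\lambda))$. By (\ref{dom}) and (\ref{green}), the integral $f_2=\int_0^\infty T_t(L_h\hat f_1)\,dt$ converges blockwise, and
$$\|\Pi_\mu f_2\Pi_\lambda\|\le C\,(1-w(\mu))^{1/2}(1-w(\lambda))^{1/2}.$$
So $f_2$ is bounded and $b(f_2)=0$. The operator $\hat f_1+f_2=\lim T_t\hat f_1$ is fixed by the semigroup and has the boundary value $\varphi$. This proves existence. Uniqueness and equivariance follow from proposition \ref{fatou}, and (\ref{lim}) follows from lemma \ref{bv}.

If $\varphi=\psi^*\psi$ with $\psi\in\B$, take $f=(\widehat{\PP_y\psi})^*\,\widehat{\PP_y\psi}$ in (\ref{lim}). This gives $\PP_y\varphi\ge0$. Any positive $\varphi\in\B$ is a norm limit of such squares. Each block of $\PP_y\varphi$ depends on finitely many isotypic components of $\varphi$, so it is norm continuous in $\varphi$. Hence $\PP_y$ is positive. The same proof applies to matrices over $\B$.
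\end{proof}

We call $\PP_y$ the {\it Poisson transform}. In (\ref{lim}) one may take an $f$ which does not depend on $y$, namely one with $\beta_\lambda(f)=\varphi$ for large gaps. So $\PP_y\varphi$ is measurable in $y$.

\begin{proposition}\label{iso}
For every $h=\int h_y\,d\mu$ with $h(0)=1$, the map $f\mapsto b(\hat f)$ is an equivariant bijection $\EE_h\to L^\infty(\mu)\otimes\B$. Its inverse is $(\varphi_y)\mapsto\int\PP_y(\varphi_y)\,d\mu(y)$. Both maps are completely positive.
\end{proposition}

\begin{proof}
By positivity, $-\|\varphi\|h_y\le\PP_y\varphi\le\|\varphi\|h_y$ for self-adjoint $\varphi$. So $f=\int\PP_y(\varphi_y)\,d\mu$ belongs to $\EE_h$. Apply proposition \ref{paths} iv) to $\Phi_y(\lambda)=\beta_\lambda(\PP_y\varphi_y)/h_y(\lambda)$. It gives $\beta_{X_t}(f)/h(X_t)\to\varphi_Y^\flat$. By proposition \ref{paths} ii), $b(\hat f)=\varphi_Y$. The remaining statements follow from propositions \ref{fatou}, \ref{poisson} and lemma \ref{bv}, whose proof also applies to matrices.
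\end{proof}

\section{Positive and bounded solutions}

Let $\B'$ be the product of the isotypic components of $\B$. Each block of $\PP_y\varphi$ involves finitely many of these components, so $\PP_y$ extends by continuity to an injective map $\B'\to\DD'$. The pairing (A3) identifies $\B'$ with the space of all linear functionals on $\B$. Thus $\B'$ contains $L^\infty(\mathbb B)$ and all states of $C(\mathbb B)$.

A state $\omega$ of $C(\K)$ acts on $\B'$ and on $\DD'$ by convolution, which we denote by $\omega\triangleright$. It preserves positivity and commutes with $L$ and $\PP_y$. The Haar state $\mathbf h$ acts as the projection onto the invariants. We use the smooth states $\omega_k$ of (A3).

A positive functional on $C(\Sigma_c)\otimes C(\mathbb B)$ is the same thing as a finite positive measure $\mu$ on $\Sigma_c$ together with a measurable family of states $\varphi_y$ of $C(\mathbb B)$, defined $\mu$-almost everywhere.

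\begin{theorem}\label{martin}
For every real $c$ the formula
$$f=\int_{\Sigma_c}\PP_y(\varphi_y)\,d\mu(y)$$
defines an affine bijection between the positive functionals on $C(\Sigma_c)\otimes C(\mathbb B)$ and the positive solutions $f\in\DD'$ of $Lf=cf$.

In particular, non-zero positive solutions exist if and only if $c\ge q^{1-N}\sum_j(2-y_j^0)$. The extreme rays are spanned by the functions $\PP_y(\varphi)$, where $y\in\Sigma_c$ and $\varphi$ is a pure state of $C(\mathbb B)$.
\end{theorem}

\begin{proof}
If $\varphi$ is a state, then $\omega_k\triangleright\varphi$ is a positive element of $\B$. So $\PP_y\varphi=\lim_k\PP_y(\omega_k\triangleright\varphi)$ is positive. Each isotypic component of a state is bounded independently of the state. Hence the integral exists and is a positive solution.

Conversely, let $f\ge0$ be a solution, and put $h=\mathbf h\triangleright f$. For a smooth state $\omega$, the solution $\omega\triangleright f$ is $\K$-finite, and $0\le\omega\triangleright f\le C_\omega h$ by (A3). So $h\ne0$ unless $f=0$, and we may assume $h(0)=1$. By proposition \ref{radial}, $h=\int h_y\,d\mu$.

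We have $\omega\triangleright f\in\EE_h$. The isotypic components $f^\tau$ of $f$ are linear combinations of such functions, so they also lie in $\EE_h$. Put
$$\varphi_y=\sum_\tau b(\widehat{f^\tau})(y)\in\B'.$$
By proposition \ref{iso}, $\omega_k\triangleright\varphi_y=b(\widehat{\omega_k\triangleright f})(y)\ge0$ for all $k$ and almost all $y$. The invariant component of $\varphi_y$ is $b(1)=1$. Hence $\varphi_y$ is a weak limit of states, and so it is a state. By proposition \ref{iso}, the asserted formula holds in every isotypic component.

Finally, $\mu$ is determined by $\mathbf h\triangleright f$, by proposition \ref{radial}. The isotypic components of $\varphi_y$ are then determined almost everywhere, by proposition \ref{iso}.
\end{proof}

Put $\PP=\PP_{y^0}$. It corresponds to $h=1$ and $c=0$.

\begin{theorem}\label{furst}
The map $\PP$ is a normal unital $\K$-equivariant complete order isomorphism of $L^\infty(\mathbb B)$ onto $\{f\in B(\overline\HH):Lf=0\}$. For $\varphi,\psi\in\B$,
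$$\PP(\varphi\psi)=\lim_{t\to\infty}e^{tL}\bigl(\PP(\varphi)\PP(\psi)\bigr).$$
\end{theorem}

\begin{proof}
On $\B$ the map $\PP$ is unital and completely positive. For $\varphi\in L^\infty(\mathbb B)$ one has $\PP\varphi=\lim_k\PP(\omega_k\triangleright\varphi)$ blockwise. So $\PP$ is a unital completely positive map into $B(\overline\HH)$. It is normal, because each block depends on finitely many isotypic components.

Let $f$ be bounded and $Lf=0$. Then $\omega_k\triangleright f\in\EE_1$. By proposition \ref{iso}, $\omega_k\triangleright f=\PP\varphi_k$ with $\varphi_k\in\B$ and $\|\varphi_k\|\le\|f\|$. A weak$^*$ limit point $\varphi$ of the $\varphi_k$ satisfies $\PP\varphi=f$. If $f$ is positive, then so are the $\varphi_k$ and $\varphi$. The same holds for matrices. The last formula follows from (\ref{lim}) and lemma \ref{bv}.
\end{proof}

The solutions just described satisfy many more equations than the one imposed on them.

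\begin{corollary}\label{strong}
Let $T$ be an endomorphism of the $\Ug$-module $\DD$. Its transpose acts by a scalar on the image of each $\PP_y$. In particular, the extreme positive solutions of $Lf=cf$ and the bounded solutions of $Lf=0$ are joint eigenfunctions of all invariant operators.
\end{corollary}

\begin{proof}
The operator $z$ is bounded, by (\ref{ccr}). Lemma \ref{EF} and propositions \ref{inv}, \ref{symb} then show that $\EE_{h_y}=\PP_y(\B)$ is a $\Ug$-module. Its $\K$-invariants are the multiples of $h_y$.

Choose $\chi$ so that $Tf_0-\chi f_0$ is orthogonal to $h_y$. This function is $\K$-invariant, so it is orthogonal to all of $\EE_{h_y}$. The annihilator of $\EE_{h_y}$ is a submodule. By lemma \ref{low} it contains $(T-\chi)\DD$. The statement extends from $\B$ to $\B'$ by continuity.
\end{proof}

\section{The Hua equations}

In this section $m=n\ge2$ and $h=1$. The holomorphic polynomials are $\K$-finite. They are bounded, since $z$ is bounded and proposition \ref{symb} applies to its translates. By proposition \ref{inv} they lie in $\EE_1$. So $b$ embeds the algebra $\mathbb C[{\rm Mat}_{nn}]_q$ into $\B$.

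The quantum determinant spans a one-dimensional $\K$-module. Its boundary value $\mathsf d$ therefore has the property that $\mathsf d^*\mathsf d$ and $\mathsf d\mathsf d^*$ are invariant, and hence are non-zero constants. Thus $\mathsf d$ is invertible in $\B$, and $\B$ contains the localization
$$\mathcal S=b\bigl(\mathbb C[{\rm Mat}_{nn}]_q\bigr)[\mathsf d^{-1}]\simeq\mathbb C[GL_n]_q\simeq\bigoplus_\nu V_\nu\otimes V'_\nu .$$
Here $\nu$ runs over all dominant weights of $\mathfrak{gl}_n$. This localization is the algebra of regular functions on the {\it quantum Shilov boundary} \cite{V}. Let $\mathcal S'\subset\B'$ be the product of its isotypic components, and $L^\infty(\mathbb S)\subset L^\infty(\mathbb B)$ its weak closure.

The $\K$-module $\End\HH^1=\End U\otimes\End V$ is $(1\oplus{\rm ad})\otimes(1\oplus{\rm ad})$. A distribution $f$ is said to satisfy the {\it Hua equations} if $Lf=0$ and, for every $\zeta\in\Ug$, the component of $\zeta f$ in $\End\HH^1$ contains neither ${\rm ad}\otimes1$ nor $1\otimes{\rm ad}$.

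To see what this means, write $\zeta f={\rm const}+\sum f_{st}z_sz_t^*+\ldots$ in normal order. The conditions say that the quantum traces of the Hessian $(f_{st})$ over the row indices and over the column indices both vanish, for all $\zeta$.

\begin{theorem}\label{hua}
The solutions of the Hua equations in $\DD'$ are exactly the functions $\PP\varphi$ with $\varphi\in\mathcal S'$. The bounded solutions are exactly the functions $\PP\varphi$ with $\varphi\in L^\infty(\mathbb S)$.
\end{theorem}

\begin{proof}
The solutions form a closed $\Ug$-submodule of $\DD'$. Let $S$ be its $\K$-finite part. By closedness and theorem \ref{furst}, it suffices to prove that $S=\PP(\mathcal S)$.

Transport the action of $\Ug$ from $\EE_1$ to $\B$ by $b$. By lemmas \ref{EF} and \ref{bv}, $E_n$ and $F_n$ act on $\B$ as twisted derivations. They preserve $b(\mathbb C[{\rm Mat}_{nn}]_q)$, and hence they preserve its localization $\mathcal S$. So $\PP(\mathcal S)$ is a $\Ug$-submodule. It has no $\K$-types ${\rm ad}\otimes1$ and $1\otimes{\rm ad}$, and therefore $\PP(\mathcal S)\subset S$.

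For the opposite inclusion we show that $\bigoplus_{i,j}S_{ij}$ contains only the types $V_\nu\otimes V'_\nu$, each at most once. The multiplicities in $S$ are not larger than those in $\bigoplus_{i,j}S_{ij}$, so this will complete the proof.

One has $S_{11}\subset{\rm ad}\otimes{\rm ad}$. Indeed, the invariant component is excluded by the $(0,0)$-component of the equation $Lf=0$.

Let $f\in S_{ij}$ with $i,j\ge1$. Compose $f$ with the product maps (\ref{prod}) to get an operator $\tilde f:W^{\otimes j}\to W^{\otimes i}$. By lemma \ref{low}, the matrix elements of $\tilde f$ in all but the last tensor factors belong to $S_{11}$.

Let $\phi\in\Hom(V_\lambda,V_\mu)$ be obtained from the block $\Pi_\mu f\Pi_\lambda$ by taking a matrix element in the factors $V'_\lambda$, $V'_\mu$. By (\ref{prod}), the whole space $\phi\otimes\Hom(S_\lambda,S_\mu)$ consists of matrix elements of $\tilde f$ in the $V$-factors. So
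$$\phi\otimes\Hom(S_\lambda,S_\mu)\subset U^{\otimes(i-1)}\otimes{\rm ad}\otimes(U^*)^{\otimes(j-1)}\subset U^{\otimes i}\otimes(U^*)^{\otimes j}.$$

Let $\mathcal T\subset V_\mu\otimes V_\lambda^*$ be the submodule of all $\phi$ with this property. The space $\mathcal T\otimes\Hom(S_\lambda,S_\mu)$ is stable under the braid groups $B_i\times B_j$ of the two blocks of factors. By (A1), the double braiding of $U$ and $U^*$ is the identity on ${\rm ad}$. So the double braiding of the two middle factors is the identity on our space. The double braiding of $U^{\otimes i}$ and $(U^*)^{\otimes j}$ is a product of its conjugates under $B_i\times B_j$, and is therefore also the identity there.

By (A1), the highest weight $\nu$ of any component of $\mathcal T$ then satisfies $C(\nu)=C(\mu)+C(\lambda^*)$, where $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. On the other hand,
$$C(\nu)\le C(\mu+\lambda^*)=C(\mu)+C(\lambda^*)-2\sum_k\mu_k\lambda_{n+1-k},$$
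with equality only for $\nu=\mu+\lambda^*$. Hence $\nu=\mu+\lambda^*$, and $\mu$ and $\lambda^*$ have disjoint supports.

The same argument applies to the factors $V$. So the block $\Pi_\mu f\Pi_\lambda$ lies in the unique copy of $V_\nu\otimes V'_\nu$ in $\Hom(\HH_\lambda,\HH_\mu)$, and $\nu$ determines $\lambda$ and $\mu$. For $i=0$ or $j=0$ this conclusion is obvious.
\end{proof}

\section{Concluding notes}

Poisson integrals in the quantum disc, $m=n=1$, are treated in \cite{Lect}. For square matrices, the diagonalization of the radial invariant operators by Al-Salam--Chihara polynomials is due to Bershtein and Kolisnyk \cite{BK}; proposition \ref{fermi} is a version of it. Bershtein and Sinel'shchikov \cite{BS} introduced the quantum Hua equations and proved that they are necessary for a function to be a Poisson integral over the Shilov boundary. The new part of theorem \ref{hua} is their sufficiency. A spherical principal series was constructed algebraically in \cite{BSV}; the modules $\EE_{h_y}$ play its role here. I know of no earlier description of the positive or bounded eigenfunctions of the Laplacian on a quantum domain of rank greater than one.

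Noncommutative Poisson boundaries were introduced by Izumi \cite{Iz}. For duals of $q$-deformed compact groups they were identified with quantum flag manifolds in \cite{INT, To}. Noncommutative Martin boundaries were introduced by Neshveyev and Tuset \cite{NT}, who computed the one for the dual of $SU_q(2)$. From that work we borrow the reduction to a random walk on the invariant functions and the use of extremal vectors. The identification of determinants with non-collision probabilities in lemma \ref{reg} follows \cite{KM, BBO}. The use of commuting positive operators in proposition \ref{radial} is the classical Choquet--Deny argument. The main difficulty in the present setting comes from non-regular $y$. For these the walkers separate only diffusively, and one needs the summability in proposition \ref{paths}.

Several questions are not settled here. Theorem \ref{martin} describes the extreme solutions and the unique integral representation. We have not proved that $\PP_y$ is continuous in $y$, and we have not determined the full Martin compactification. Complex eigenvalues and the Hua equations for $m<n$ are not treated. Sections 3 and 4 use the determinantal structure of type $A$, so the other Cartan domains need a different argument.

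\section*{Appendix. Standard facts}

{\bf (A1) R-matrices and extremal vectors} \cite{SSV, Lu}. On finite dimensional unitary $\Uk$-modules the R-matrix has the form $R=(1+\sum e\otimes f)\,q^{-t_0}$. Here the elements $e$ strictly raise the weights, the elements $f$ strictly lower them, and $t_0$ acts on vectors of weights $\lambda$, $\mu$ by $(\lambda,\mu)$. One has $R^*=R_{21}$. Put $C(\lambda)=(\lambda,\lambda+2\rho)$. The double braiding $R_{21}R$ acts on a component of highest weight $\nu$ in the product of simple modules with highest weights $\lambda$, $\mu$ by $q^{C(\lambda)+C(\mu)-C(\nu)}$. The same formulas hold for each factor $U_q\mathfrak{gl}_n$, $U_q\mathfrak{gl}_m$ separately.

Fix a reduced decomposition of the longest element of the Weyl group. Apply the maximal powers of the corresponding $F_j$ successively to $\xi_\lambda$, and normalize by a positive factor. The result is $\eta_\lambda$. This construction is compatible with the embeddings $\iota_{\lambda\nu}$.

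The tensor product of a highest and a lowest weight vector generates the tensor product of two simple modules. Its annihilator is generated by the weight relations and by suitable powers of the $E_j$ and $F_j$, whose exponents are the coordinates of the two weights plus one \cite[23.3]{Lu}. Consequently the matrix element at $(\eta_\mu,\eta_\lambda)$, or at $(\xi_\mu,\xi_\lambda)$, is injective on $\Hom_\K(\tau,\Hom(\HH_\lambda,\HH_\mu))$. If $\tau$ and $\mu-\lambda$ are fixed and all gaps are large, only the relations for the idle roots remain. The image at $(\eta_\mu,\eta_\lambda)$ then consists of all $\mathbb M$-invariant functionals on $\tau$ of the appropriate weight.

\medskip
{\bf (A2) Hecke algebras} \cite{GP, Ma}. In a real orthonormal basis of $S_\lambda$ the generators are symmetric matrices. For $|\lambda|=|\mu|=k$ the Schur relations read
$$(1-Q)^k\sum_{w\in S_k}(\sigma_w)^\lambda_{ij}\,(\sigma_w)^\mu_{i'j'}=\delta_{\lambda\mu}\,\delta_{ii'}\,\delta_{jj'}\,G_\lambda .$$
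With $l_i=\lambda_i+m-i$, the hook and hook-content formulas give
$$G_\lambda={\rm const}\cdot\frac{\prod_i(Q;Q)_{l_i}}{\prod_{i<j}(Q^{l_j}-Q^{l_i})},\qquad
\dim_qV_\lambda=\frac{q^{(1-n)|\lambda|}}{G_\lambda}\prod_{(i,j)\in\lambda}(1-Q^{n+j-i}).$$
The formula for $\dim_qV'_\lambda$ is the same with $m$ in place of $n$.

\medskip
{\bf (A3) Compact quantum groups} \cite{NTb, Ta}. The Haar state $\mathbf h$ is faithful on $C(\K)$, and the counit is continuous. Call a state {\it smooth} if it is a convex combination of states $\mathbf h(p^*\cdot p)$ with $p\in\mathbb C[\K]_q$. A smooth state vanishes on all but finitely many isotypic components, and is dominated by a multiple of $\mathbf h$. Every isotypic projection is a convolution with a linear combination of smooth states. There is a sequence of smooth states $\omega_k$ which converges weakly to the counit.

The modular group $\varsigma_t$ of $\mathbf h$ preserves $\B$. The pairing $(\varphi,\psi)=\mathbf h(\varphi\,\varsigma_{-i/2}(\psi))$ identifies $\B'$ with the dual of $\B$. By self-duality of the standard cone, $\varphi\in L^\infty(\mathbb B)$ is positive if and only if the functional $(\varphi,\cdot)$ is positive. Under this pairing, the transpose of convolution with a state $\omega$ is convolution with the composition of $\omega$ and the unitary antipode, which is again a state.

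\medskip
{\bf (A4) Martingales} \cite{DM}. {\it Strong law.} Let $M$ be a locally square integrable martingale with $\langle M\rangle_t\le CA_t$, where $A$ is a continuous increasing process. Then $M_t/A_t\to0$ almost surely on $\{A_\infty=\infty\}$.

{\it Hunt's lemma.} If uniformly bounded variables $Z_t$ converge almost surely to $Z$, then $\mathbf E(Z_t\,|\,\mathcal F_t)\to\mathbf E(Z\,|\,\mathcal F_\infty)$ almost surely.

\end{document}
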